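\documentclass[a4paper,11pt]{article}

\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\bZ}{\mathbf{Z}}
\newcommand*{\eul}{\mathrm{e}}
\newcommand*{\stA}{\textbf{\textup{A}}}
\newcommand*{\stB}{\textbf{\textup{B}}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of zero-freeness for the anti-ferromagnetic Potts model
on bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G=(V,E)$, a number of colours $k$ and edge weights $z\in\C^E$, let
\[
\bZ(G;k,z):=\sum_{\phi:V\to[k]}\ \prod_{\substack{uv\in E\\ \phi(u)=\phi(v)}}z_{uv}
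\]
be the multivariate Potts partition function. We prove that $\bZ(G;k,z)\neq0$
whenever $G$ has maximum degree at most $\Delta$, $k\ge2\Delta$, and every $z_e$
lies within distance $1/(16\Delta^2)$ of $[0,1]$. This contains the theorem of
Bencs, Davies, Patel and Regts for $k\ge\eul\Delta+1$, together with all of their
improvements for small $\Delta$. The proof is an induction of about one page, and
it needs only a greedy colouring count and the triangle inequality.
\end{abstract}

\section{Introduction}

The Potts model assigns a weight to each colouring of a graph according to which
edges are monochromatic. Let $G=(V,E)$ be a finite graph, let $k$ be a positive
integer and write $[k]=\{1,\ldots,k\}$. For $z=(z_e)_{e\in E}\in\C^E$ the
\emph{partition function} is
\[
\bZ(G;k,z):=\sum_{\phi:V\to[k]}\ \prod_{\substack{uv\in E\\ \phi(u)=\phi(v)}}z_{uv}.
\]
Weights in $[0,1]$ give the \emph{anti-ferromagnetic} model, and at $z=0$ the sum
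counts proper $k$-colourings. The case of equal weights is called
\emph{univariate}.

A complex neighbourhood of $[0,1]$ that is free of zeros for all graphs of a given
maximum degree rules out phase transitions in the sense of Yang and
Lee~\cite{YL52}. It also leads to deterministic approximation
algorithms~\cite{Ba16,PR17}. Bencs, Davies, Patel and Regts~\cite{BDPR} found such
a region for the multivariate model. Our aim is to give a short proof of their
theorem, which we obtain in the following stronger form. Here $\eul$ is Euler's
number.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a positive integer and let
\[
U:=\Big\{x\in\C:\dist(x,[0,1])<\frac1{16\Delta^2}\Big\}.
\]
For every graph $G=(V,E)$ of maximum degree at most $\Delta$, every integer
$k\ge2\Delta$ and every $z\in U^E$,
\[
\bZ(G;k,z)\neq0.
\]
If $k\ge\eul\Delta+1$, then $1/(16\Delta^2)$ may be replaced by $1/(20\Delta)$.
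\end{theorem}

\begin{rem}
Theorem~1.1 of~\cite{BDPR} provides an open set containing $[0,1)$ that is
zero-free in the same sense for all $k\ge k_\Delta=\lceil c_\Delta\Delta+1\rceil$.
There $c_\Delta=\eul$ in general, while smaller constants give the values of
$k_\Delta$ in Table~\ref{tab:bounds}. In every case $k_\Delta\ge2\Delta$, so
Theorem~\ref{thm:main} implies the full statement, including the table.
\end{rem}

\begin{rem}
The two extensions indicated in~\cite[Remark~1.1]{BDPR} need no extra work. The set
$U$ contains the closed interval, and our proof applies as written to loopless
graphs with parallel edges, degrees being counted with multiplicity.
\end{rem}

\begin{table}[ht]
\caption{Numbers of colours that suffice for small $\Delta$.\label{tab:bounds}}
\begin{center}
\begin{tabular}{lccccccccccc}
\toprule
$\Delta$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\
\midrule
$k_\Delta$ in \cite{BDPR} & 6 & 8 & 11 & 14 & 17 & 20 & 23 & 26 & 29 & 32 & 35\\
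Theorem~\ref{thm:main} & 6 & 8 & 10 & 12 & 14 & 16 & 18 & 20 & 22 & 24 & 26\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Related work}

Sokal~\cite{So01} used cluster expansions to exclude zeros with all weights in the
unit disk when $k\ge7.964\Delta$. The proof in~\cite{BDPR} instead develops an
inductive method of Barvinok~\cite{Ba16}. It sorts colours into three types and
controls both the angles and the lengths of restricted partition functions, with
the help of the Grace--Szeg\H{o}--Walsh theorem. The bounds for small $\Delta$
require a second induction with numerically chosen constants.

The threshold $2\Delta$ is due to Liu, Sinclair and Srivastava~\cite{LSS}, who
proved it in the univariate case by comparing complex weights with nearby real
ones. Bencs, Berrekkal and Regts~\cite{BBR} gave a shorter proof, went on to
$k\ge1.998\Delta$, and raised the width of the region from order $\Delta^{-16}$ to
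order $\Delta^{-4}$. They work with logarithms of ratios of partition functions.
This calls for bounds on the gradient of a nonlinear recursion at complex points,
and for both upper and lower bounds on marginal probabilities. Yin and
Zhang~\cite[Appendix~A]{YZ} analyse the same recursion through a Taylor expansion,
to obtain the region needed by their algorithm for $k\ge(2+a)\Delta$ with $a>0$
fixed.

Shao and Shi~\cite{SS} reached $k\ge11\Delta/6$ in the univariate case by deriving
zero-freeness from coupling independence. They write the quotient of a complex and
a real partition function as an average over colourings of a separating shell, and
prove a stability estimate for the logarithm of such an average. The endpoint $0$
is handled separately, with an additive error term.

Our proof takes several ideas from these papers. Induction on the number of free
vertices, with boundary colours changed one at a time, comes
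from~\cite{Ba16,BDPR}, and the comparison with real weights comes from~\cite{LSS}.
The contraction factor $(\Delta-1)/(k-\Delta)$ is the one behind the $2\Delta$
bound in~\cite{LSS,BBR}. The view of the complex-to-real quotient as an average,
up to an additive error, appears in~\cite{SS}. The monotonicity of marginals used
in Section~\ref{sec:B} appears in~\cite[Appendix~A]{YZ}. Placing boundary colours
on edges follows Goldberg, Martin and Paterson~\cite{GMP}, and is equivalent to
the use of fixed leaves in~\cite{BDPR}.

The simplification is that we induct on the quotient itself, with no change of
coordinates, and measure each error against the largest quotient that occurs in
the current step. The recursion is then linear, and the errors simply add. There
are no logarithms, angles, derivatives or Taylor remainders to estimate, and no
lower bound on marginals or coupling theorem is needed. A single computation
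covers all $\Delta$ and the whole of $[0,1]$. We do not match the number of colours
in~\cite{BBR,SS}.

\subsection{Algorithmic applications}

The interpolation method~\cite{Ba16,PR17} converts Theorem~\ref{thm:main} into a
deterministic fully polynomial time approximation scheme for the univariate
partition function, for fixed $\Delta$, $k\ge2\Delta$ and weight in $[0,1]$. The
deduction is explained in~\cite[Section~1.2]{BDPR}. Such an algorithm is already
known from~\cite{LSS}, and the present paper shortens the proof of its
correctness.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} introduces boundary conditions and proves the one lemma
that we need. The induction occupies Section~\ref{sec:induction}, and
Section~\ref{sec:constants} chooses its parameter so as to give
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} raises two questions. No
outside result is used in the proof.

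\section{Preliminaries, notation and main idea of the proof}\label{sec:prelim}

Fix integers $k>\Delta\ge1$ and a graph $G=(V,E)$ of maximum degree at most
$\Delta$. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one
end in $S$. A \emph{boundary condition} for $S$ is a map $\xi:\partial S\to[k]$.
Given $\xi$ and a colouring $\phi:S\to[k]$, an edge inside $S$ is
\emph{monochromatic} if its ends have the same colour, and an edge
$e\in\partial S$ is \emph{monochromatic} if its end in $S$ has colour $\xi(e)$. For
$x\in\C^E$ put
\[
\bZ_S^\xi(x):=\sum_{\phi:S\to[k]}\ \prod_{e\text{ monochromatic}}x_e .
\]
The sets $\emptyset$ and $V$ have empty boundary, and $\bZ_\emptyset(x)=1$ and
$\bZ_V(x)=\bZ(G;k,x)$.

Let $v\in S$ and write $S-v$ for $S\setminus\{v\}$. Call an edge at $v$
\emph{inner} if its other end is in $S$, and \emph{outer} otherwise. Passing from
$\partial S$ to $\partial(S-v)$ removes the outer edges and adds the inner ones. We
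say that a boundary condition for $S-v$ is \emph{inherited} from $\xi$ if it agrees
with $\xi$ on the edges not at $v$; its colours on the inner edges are arbitrary.
Let $\xi_c$ be the inherited condition in which every inner edge has colour $c$.
Grouping colourings by the colour of $v$ gives
\begin{equation}\label{eq:rec}
\bZ_S^\xi(x)=\sum_{c=1}^k a_c^\xi(x)\,\bZ_{S-v}^{\xi_c}(x),
\qquad\text{where}\qquad
a_c^\xi(x):=\prod_{\substack{e\text{ outer}\\ \xi(e)=c}}x_e .
\end{equation}

The following is the usual greedy colouring count.

\begin{lemma}\label{lem:greedy}
Let $w\in[0,1]^E$. For all $S$ and $\xi$, all $v\in S$ and all $c\in[k]$,
\[
\bZ_S^\xi(w)\ge(k-\Delta)\,\bZ_{S-v}^{\xi_c}(w).
\]
In particular $\bZ_S^\xi(w)>0$ for all $S$ and $\xi$.
\end{lemma}

\begin{proof}
Take a colouring of $S-v$, and let $T$ be the product of the weights of its
monochromatic edges that are not at $v$. As the weights lie in $[0,1]$, this
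colouring contributes at most $T$ to $\bZ_{S-v}^{\xi_c}(w)$. Each edge at $v$
becomes monochromatic for just one colour of $v$, so at least $k-\Delta$ extensions
of the colouring to $S$ each contribute exactly $T$ to $\bZ_S^\xi(w)$. The other
extensions contribute non-negative amounts. Summing over colourings of $S-v$ gives
the inequality, and positivity follows by induction from $\bZ_\emptyset=1$.
\end{proof}

For $w\in[0,1]^E$ and $z\in\C^E$ we may therefore define
\[
R_S^\xi:=\frac{\bZ_S^\xi(z)}{\bZ_S^\xi(w)} .
\]
The idea is to show that, when $z$ is close to $w$, recolouring one boundary edge
changes this quotient by a relative amount of at most $\delta$. By~\eqref{eq:rec},
$R_S^\xi$ is nearly an average of quotients for $S-v$. By induction these are close
to one another, so they cannot cancel. If the recoloured edge is at $v$, then $v$
has at most $\Delta-1$ inner edges, so the relative spread of these quotients is at
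most $(\Delta-1)\delta$. The recolouring leaves them unchanged and moves at most
$1/(k-\Delta)$ of the mass in the average. For $k\ge2\Delta$ the product of these
two bounds is less than $\delta$, and the induction continues.

\section{An induction for Theorem~\ref{thm:main}}\label{sec:induction}

\begin{theorem}\label{thm:induction}
Let $k>\Delta\ge1$ be integers and suppose that $\delta>0$ satisfies
\begin{equation}\label{eq:cond}
\frac{\Delta-\frac12}{k-\Delta}\le1-\Delta\delta .
\end{equation}
Let $G=(V,E)$ have maximum degree at most $\Delta$, and let $w\in[0,1]^E$ and
$z\in\C^E$ satisfy $|z_e-w_e|\le\delta/8$ for all $e\in E$. Then the following hold
for every $S\subseteq V$.
\begin{itemize}
\item[\stA] $R_S^\xi\neq0$ for every boundary condition $\xi$.
\item[\stB] $|R_S^\xi-R_S^\eta|\le\delta|R_S^\xi|$ whenever the boundary conditions
$\xi$ and $\eta$ differ on exactly one edge.
\end{itemize}
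\end{theorem}

\subsection{Proof}

Note that~\eqref{eq:cond} implies $\Delta\delta<1$. We use induction on $|S|$. For
$S=\emptyset$ the quotient is $1$ and \stB{} is vacuous, so let $S\neq\emptyset$.
We first derive two estimates, valid for any boundary condition $\xi$ and any
$v\in S$. Say that $v$ has $d$ inner and $m$ outer edges, so that $d+m\le\Delta$.

Among the quotients $R_{S-v}^\zeta$ with $\zeta$ inherited from $\xi$, let $r$ be
one of largest modulus, and put $M:=|r|$. By induction $M>0$. We can pass between
any two inherited conditions by recolouring at most $d$ inner edges one at a time.
All intermediate conditions are inherited, so by \stB{} for $S-v$ each step changes
the quotient by at most $\delta M$. Hence
\begin{equation}\label{eq:spread}
|R_{S-v}^\zeta-R_{S-v}^{\zeta'}|\le d\delta M
\qquad\text{for all inherited $\zeta,\zeta'$.}
\end{equation}

Next, for $c\in[k]$ put
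\[
r_c:=R_{S-v}^{\xi_c},\qquad
t_c:=\frac{\bZ_{S-v}^{\xi_c}(w)}{\bZ_S^\xi(w)},\qquad
p_c^\xi:=a_c^\xi(w)\,t_c .
\]
Lemma~\ref{lem:greedy} gives $0\le p_c^\xi\le t_c\le1/(k-\Delta)$, and
\eqref{eq:rec} at $x=w$ and at $x=z$ gives
\[
\sum_c p_c^\xi=1
\qquad\text{and}\qquad
R_S^\xi=\sum_c a_c^\xi(z)\,t_c\,r_c .
\]
Replace $z_e$ by $w_e$ for the $m$ outer edges, one at a time. Each replacement
affects only one of the products $a_c^\xi$, and changes it by at most
$\frac\delta8(1+\frac\delta8)^{\Delta}\le\frac\delta8\eul^{1/8}\le\frac\delta4$.
Thus $\sum_c|a_c^\xi(z)-a_c^\xi(w)|\le m\delta/4$, and since
$|t_cr_c|\le M/(k-\Delta)$ we obtain
\begin{equation}\label{eq:average}
\Big|R_S^\xi-\sum_c p_c^\xi r_c\Big|\le\frac{m\delta M}{4(k-\Delta)} .
\end{equation}

\subsubsection{Proof of \texorpdfstring{\stA}{A}}

Choose any $v\in S$. By~\eqref{eq:spread}, every $r_c$ is within $d\delta M$ of
$r$, and hence so is the average $\sum_c p_c^\xi r_c$. With~\eqref{eq:average} this
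gives $|R_S^\xi-r|\le(d+m)\delta M\le\Delta\delta M$, and so
\begin{equation}\label{eq:lower}
|R_S^\xi|\ge(1-\Delta\delta)M>0 .
\end{equation}

\subsubsection{Proof of \texorpdfstring{\stB}{B}}\label{sec:B}

Let $\xi$ and $\eta$ differ only on the edge $e$, and take $v$ to be the end of $e$
in $S$. Then $e$ is outer, so $m\ge1$. Moreover $\xi$ and $\eta$ have the same
inherited conditions, and therefore the same $M$ and $r_1,\ldots,r_k$. As
\eqref{eq:lower} applies to both, it suffices to show that
\[
|R_S^\xi-R_S^\eta|\le\delta(1-\Delta\delta)M .
\]

This claim is symmetric, so we may assume $\bZ_S^\eta(w)\le\bZ_S^\xi(w)$. Let
$j:=\eta(e)$. For $c\neq j$ we have $a_c^\eta(w)\ge a_c^\xi(w)$, because the
recolouring can only remove the factor $w_e\le1$ from this product. Hence
$p_c^\eta\ge p_c^\xi$ for all $c\neq j$. Both vectors sum to $1$, so
by~\eqref{eq:spread}
\[
\Big|\sum_c(p_c^\eta-p_c^\xi)\,r_c\Big|
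=\Big|\sum_{c\neq j}(p_c^\eta-p_c^\xi)(r_c-r_j)\Big|
\le(p_j^\xi-p_j^\eta)\,d\delta M
\le\frac{d\delta M}{k-\Delta} .
\]
Adding the error~\eqref{eq:average} for each of $\xi$ and $\eta$, we conclude that
\[
|R_S^\xi-R_S^\eta|
\le\frac{d+\frac m2}{k-\Delta}\,\delta M
\le\frac{\Delta-\frac12}{k-\Delta}\,\delta M
\le\delta(1-\Delta\delta)M ,
\]
where the second inequality uses $d+m\le\Delta$ and $m\ge1$, and the third
is~\eqref{eq:cond}. \qed

\section{Finding constants for Theorem~\ref{thm:main}}\label{sec:constants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge2\Delta$, then~\eqref{eq:cond} holds with $\delta=1/(2\Delta^2)$, since
\[
\frac{\Delta-\frac12}{k-\Delta}\le1-\frac1{2\Delta}=1-\Delta\delta .
\]
If $k\ge\eul\Delta+1$, then it also holds with $\delta=2/(5\Delta)$, since
\[
\frac{\Delta-\frac12}{k-\Delta}<\frac1{\eul-1}<\frac35=1-\Delta\delta .
\]
The corresponding values of $\delta/8$ are $1/(16\Delta^2)$ and $1/(20\Delta)$.
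Given $z$ as in the theorem, let $w_e$ be the point of $[0,1]$ nearest to $z_e$.
Statement \stA{} of Theorem~\ref{thm:induction} with $S=V$ now gives
$\bZ(G;k,z)\neq0$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:conclusion}

Condition~\eqref{eq:cond} has a solution $\delta>0$ exactly when $k\ge2\Delta$. This
threshold comes from multiplying the bound $\Delta-1$ on the number of inner edges
by the bound $1/(k-\Delta)$ from Lemma~\ref{lem:greedy}. The univariate results
that go below it use more information, namely the structure of the neighbourhood
of $v$ in~\cite{BBR} and a coupling of flip dynamics in~\cite{SS}.

\begin{question}
Is there an equally short proof of multivariate zero-freeness near $[0,1]$ for
$k\ge c\Delta$, with some constant $c<2$?
\end{question}

The largest $\delta$ allowed by~\eqref{eq:cond} gives a region of width
$(k-2\Delta+\frac12)/(8\Delta(k-\Delta))$. This has order $\Delta^{-1}$ when
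$k\ge(2+a)\Delta$ for a fixed $a>0$, but only order $\Delta^{-2}$ when $k=2\Delta$.

\begin{question}
Does Theorem~\ref{thm:main} hold with a width of order $\Delta^{-1}$ for all
$k\ge2\Delta$?
\end{question}

\end{document}
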